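\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[most]{tcolorbox}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{nosep, leftmargin=.9cm}
\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Ex}{\mathbf E}
\newcommand{\bp}{\bar p}

\title{\Large\bf Finding an optimal colouring of a sparse random graph\\
in expected linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Karp asked whether a random graph can be coloured optimally in expected
polynomial time. For the sparse random graph $G(n,p)$, Coja-Oghlan and Taraz
showed that this is possible when $np\le 1.01$. We give an algorithm that colours
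every graph optimally and has expected running time $O(n)$ whenever $np\le d$,
for any constant $d$ below the root $3.847\ldots$ of $d-\ln d=5/2$. For every
large fixed $k$, we also decide $k$-colourability, and find a $k$-colouring if
there is one, in expected linear time whenever $np\le k(\ln k-\ln\ln\ln k-1)$.
The main step is a list-colouring procedure that, with exponentially small
failure probability, reduces the problem to a small induced subgraph. The
remaining inputs are handled by the recent subexponential algorithm for 3-SAT.
\end{abstract}

\section{Introduction}

Graph colouring is a standard test case for the average-case analysis of
algorithms. A proper colouring gives adjacent vertices different colours, and
it is \emph{optimal} if it uses the least possible number $\chi(G)$ of colours.
Finding an optimal colouring is NP-hard. Karp~\cite{Karp} asked whether one can
nevertheless be found in expected polynomial time when the input is random. We
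study this question for $G(n,p)$, the graph on $n$ vertices in which each pair is
an edge independently with probability $p$.

\subsection{Computing an optimal colouring}

Much is known if the algorithm is allowed to give up on some inputs.

$\bullet$ \emph{Removing vertices of degree at most two} reduces $G(n,d/n)$ to the
empty graph, and so $3$-colours it, with high probability when
$d<3.35$~\cite{PSW}.

$\bullet$ \emph{Greedy list colouring} works on typical graphs for $d<3.847$, as
shown by Achlioptas and Molloy~\cite{AMol}. A version that also looks at degrees
reaches $d=4.03$~\cite{AMoo}.

$\bullet$ \emph{With $k$ colours}, greedy methods reach
$d=(1-o(1))k\ln k$~\cite{GM,AMol}. To first order, this is the conjectured limit
for polynomial-time algorithms~\cite{AC}.

An answer to Karp's question must be correct on every input. The usual
approach, as in Dyer and Frieze~\cite{DF}, is to try a fast method and to run an
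exact algorithm if it fails. This needs a very small failure probability, which
the heuristics above cannot have. For example, $G(n,d/n)$ contains a $K_4$ with
probability of order $n^{-2}$. The fast method must therefore also solve the
instances that are not $3$-colourable because of a small obstruction.

Coja-Oghlan and Taraz~\cite{CT} gave an optimal colouring algorithm with linear
expected time for $np\le1.01$, just past the birth of the giant component. To our
knowledge, this range has not been extended since, even for expected polynomial
time. In this paper we extend it to the Achlioptas--Molloy bound.

\subsection{Overview and results}

Let $d_3=3.847\ldots$ be the root larger than $1$ of $d-\ln d=5/2$. Our algorithms
are randomized and never err. Expectations are over both the input and the
random choices of the algorithm.

\begin{tcolorbox}
\begin{tm}\label{tm:three}
For every $d<d_3$ there is an algorithm that finds an optimal colouring of any
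graph, and whose expected running time on $G(n,p)$ is $O(n)$ whenever $np\le d$.
\end{tm}
\end{tcolorbox}

\begin{tcolorbox}
\begin{tm}\label{tm:many}
For every sufficiently large fixed $k$ there is an algorithm that finds a
$k$-colouring of any $k$-colourable graph and an optimal colouring of any other
graph, and whose expected running time on $G(n,p)$ is $O(n)$ whenever
$np\le k(\ln k-\ln\ln\ln k-1)$.
\end{tm}
\end{tcolorbox}

\begin{table}[h]
\centering
\begin{tabular}{c|c|c}
 & Range of $np$ & Solved in expected time $O(n)$\\ \hline\hline
Earlier work \cite{CT} & at most $1.01$ & optimal colouring\\ \hline
Regime 1: Section~\ref{sec:three} & at most $d<3.847\ldots$ & optimal colouring\\ \hline
Regime 2: Section~\ref{sec:many} & at most $k(\ln k-\ln\ln\ln k-1)$ & $k$-colouring, $k$ large\\ \hline
\end{tabular}
\caption{Earlier and new ranges.}
\end{table}

Both theorems come from one generic algorithm, given in
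Section~\ref{sec:generic}. It colours the graph in a bounded number of rounds,
tolerating a few mistakes, and leaves every vertex with a list of at least two
colours. In Section~\ref{sec:structure} we grow the set of mistakes into an
\emph{exceptional set} $X$, chosen so that every proper colouring of $X$ extends
to the whole graph. If $X$ is small, then it can be coloured quickly.

The main work is to show that $X$ is small except with probability
$e^{-\Omega(n)}$. A large $X$ contains many vertex-disjoint paths along which a
change of colour can propagate, together with many further edges.
Section~\ref{sec:small} excludes such configurations by a first-moment argument.
This is possible because the rounds are padded with artificial constraints, which
make the histories of different vertices exactly independent.

The constant in $e^{-\Omega(n)}$ is tiny, so a fallback of cost $2^{cn}$ would be
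too slow. We use instead the recent refutation of the Exponential Time
Hypothesis~\cite{Ant,OAI,Gas}, stated as Theorem~\ref{tm:sat}. It enters only in
the fallback, and the rest of the proof uses only textbook tools. We do not
answer Karp's question for $np\ge d_3$.

\subsection{Related work on random graphs}

For denser graphs, expected polynomial time algorithms are known for
approximating the chromatic number~\cite{KV,CT}. They are also known for deciding
$k$-colourability when $np\ge c_0k^2$, where the answer is almost always
negative~\cite{Kri,Coj}. Another line of work treats random graphs that are
$k$-colourable by construction~\cite{DF,Bot,MPRST}. Scott and Sorkin~\cite{SS}
solve Max Cut in linear expected time up to and within the critical window of the
giant component.

Our list process is a variant of the algorithm in~\cite{AMol}, and the constant
$d_3$ arises from the same subcriticality condition as there. Enlarging a small
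uncoloured set until its surroundings are harmless is an idea used by
\L uczak~\cite{Luc} to prove concentration of the chromatic number. Counting
chains of forced choices to bound a failure probability goes back to Chv\'atal
and Reed's work on random 2-SAT~\cite{CR}.

\section{Colouring with an exact fallback}\label{sec:generic}

This section describes the exact algorithms that we rely on, the list process,
and the way in which they are combined.

\subsection{Preliminaries}

Graphs are given by adjacency lists, and $p$ is known. We use a unit-cost
random-access machine that can sample uniform and geometric random variables.
We write $[k]=\{1,\dots,k\}$, and $e(H)$ for the number of edges of $H$.

The \emph{$q$-core} of a graph is what remains after repeatedly deleting vertices
of degree less than $q$. A colouring of the $q$-core extends to the whole graph in
linear time, by restoring the deleted vertices in reverse order and giving each a
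colour from $[q]$. Dynamic programming over vertex subsets colours an $s$-vertex
graph optimally in time $O(4^s)$; see~\cite{Law}.

The following theorem is due to~\cite{Ant,OAI}. For a short proof,
see~\cite[Corollary~2]{Gas}.

\begin{tcolorbox}
\begin{tm}\label{tm:sat}
For every $\gamma>0$ there is a deterministic algorithm that decides
satisfiability of $3$-CNF formulas with $N$ variables in time $O(2^{\gamma N})$.
\end{tm}
\end{tcolorbox}

We need the following consequence. A sharper bound for the chromatic number is
given in~\cite[Corollary~61]{Gas}.

\begin{lm}\label{lm:fallback}
For every $\gamma>0$, an optimal colouring of an $n$-vertex graph $H$ can be found
in time $O(2^{\gamma(n+e(H))})$.
\end{lm}
\begin{proof}
Fix an integer $q_0\ge8/\gamma$, and look for a $q$-colouring for $q=1,2,\dots$ in
turn. If $q>q_0$, then the $q$-core has at most $2e(H)/q_0$ vertices, so it can be
coloured optimally in time $O(2^{\gamma e(H)/2})$. If $q\le q_0$, then
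$q$-colourability is expressed by a $3$-CNF formula with at most $2q_0n$
variables. Theorem~\ref{tm:sat}, with exponent $\gamma/(4q_0)$, and
self-reduction find a satisfying assignment, if one exists, in time
$2^{\gamma n/2}n^{O(1)}$.
\end{proof}

\subsection{The list process}

Fix an integer $k\ge3$ and a real $d\ge1$. The process is governed by the rates at
which vertices are coloured voluntarily.

\begin{tcolorbox}
\begin{df}\label{df:schedule}
A \emph{schedule} for $(k,d)$ consists of numbers $x_1>0$ and $0<\rho<k/d$, a
probability vector $(z_2(0),\dots,z_k(0))$, and continuous functions
$h_2,\dots,h_k:[0,x_1]\to[0,\infty)$, such that the solution of
\begin{equation}\label{eq:ode}
z_j'=(j+1)z_{j+1}-(j+h_j)z_j\qquad(2\le j\le k,\quad z_{k+1}=0)
\end{equation}
satisfies
\begin{equation}\label{eq:sched}
2z_2+\sum_j h_jz_j\le\rho\ \text{ on }[0,x_1],
\qquad\text{and}\qquad 3\sum_j z_j(x_1)\le\rho .
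\end{equation}
\end{df}
\end{tcolorbox}

Fix a schedule and a small constant $\tau>0$, and put
\[
\bp=d/n,\qquad b=\lfloor\tau n/d\rfloor,\qquad
T_1=\lfloor x_1/\tau\rfloor,\qquad T=T_1+\lceil1/\tau\rceil .
\]
Thus $b\bp\le\tau$ and $1\le\tau T\le x_1+2$. The process runs on a graph $G$ for
$T$ rounds. Each round has $b$ \emph{slots} of each colour in $[k]$.

Initially all vertices are in a \emph{pool}. Independently, each vertex $v$ picks
a size $j$ with probability $z_j(0)$, and then a uniformly random list
$L(v)\subseteq[k]$ of that size. It also picks a uniformly random \emph{deadline}
in $\{T_1+1,\dots,T\}$, and independent uniform numbers $U_{v,r}\in[0,1]$. In a
round $r\le T_1$, the \emph{alarm} of $v$ rings if
$U_{v,r}\le\tau h_j((r-1)\tau)$, where $j$ is the size of its list at the start of
the round. In a round $r>T_1$, it rings if $r$ is the deadline of $v$.

\begin{tcolorbox}[title={Round $r$ of the List Process}]
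\begin{enumerate}
\item The vertices that left the pool with colour $c$ in round $r-1$ occupy the
first slots of colour $c$, in order of their labels. The other slots are empty.
\item An occupied slot \emph{hits} a pool vertex $v$ if its occupant is adjacent
to $v$. An empty slot hits $v$ with probability $\bp$, independently of everything
else. A colour is hit at $v$ if some slot of that colour hits $v$.
\item A pool vertex $v$ leaves if its alarm rings, or if fewer than two colours of
$L(v)$ are not hit. It then sets $r(v)=r$, keeps $L(v)$ as it was at the start of
the round, and picks $\sigma(v)$ uniformly from the colours of $L(v)$ that are not
hit (from all of $L(v)$ if there are none). If $v$ stays, the hit colours are
deleted from $L(v)$.
\item If more than $b$ vertices have left in this round with the same colour, the
process stops with an \emph{overflow}.
\end{enumerate}
\end{tcolorbox}

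If there is no overflow, every vertex ends with a round $r(v)\in[T]$, a list
$L(v)$ of size at least two, and a colour $\sigma(v)\in L(v)$. The process takes
time $O(n+e(G))$. Indeed, $T$ is constant, and for each pool vertex and colour we
only need to sample whether zero, one or several empty slots hit it.

\begin{df}\label{df:regular}
A vertex $v$ is \emph{irregular} if at least one of the following holds:
\begin{enumerate}[label=(\roman*)]
\item it has a neighbour $u$ with $r(u)=r(v)$;
\item in round $r(v)$ it is hit by two or more slots with colours in $L(v)$;
\item in round $r(v)$ it is hit by a slot with colour in $L(v)$, and $|L(v)|\ge3$.
\end{enumerate}
Otherwise $v$ is \emph{regular}. Let $X_0$ be the set of irregular vertices.
\end{df}

\subsection{A generic algorithm}

Let $H$ be the input, drawn from $G(n,p)$ with $p\le\bp$. The algorithm uses a
second small constant $\eps>0$, and the closure procedure of
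Section~\ref{sec:structure}.

\begin{tcolorbox}[title={The Generic Algorithm}]
\begin{enumerate}
\item Add each non-edge of $H$ independently with probability $(\bp-p)/(1-p)$,
obtaining a graph $G$. Run the list process on $G$, and compute the closure $X$
of $X_0$.
\item If there was no overflow and $|X|\le3\eps n$, colour the $3$-core of $H[X]$
optimally. Extend this colouring to $H[X]$, and then to $H$ by
Lemma~\ref{lm:extend}.
\item Otherwise, colour $H$ optimally by Lemma~\ref{lm:fallback}.
\end{enumerate}
\end{tcolorbox}

Note that $G$ is distributed as $G(n,\bp)$. The next three sections prove the
following theorem and apply it with $k=3$.

\begin{tcolorbox}
\begin{tm}\label{tm:generic}
Suppose that $(k,d)$ has a schedule. The generic algorithm always returns a proper
colouring of $H$ with at most $\max\{k,\chi(H)\}$ colours. For suitable constants
$\eps,\tau,\gamma$ and all $p\le d/n$, it reaches Step~3 with probability
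$e^{-\Omega(n)}$, and its expected running time is $O(n)$.
\end{tm}
\end{tcolorbox}

\section{Monotone paths and the exceptional set}\label{sec:structure}

The arguments in this section are deterministic. We assume that the list process
has ended without overflow.

\subsection{Monotone paths}

A neighbour $u$ of $v$ is a \emph{parent} of $v$ if $r(u)=r(v)-1$ and
$\sigma(u)\in L(v)$. Three facts follow from the definitions.
\begin{enumerate}[label=(P\arabic*),leftmargin=1.3cm]
\item If $u$ is a neighbour of $v$ with $r(u)<r(v)$, then $u$ is a parent of $v$
or $\sigma(u)\notin L(v)$. Indeed, if $r(u)\le r(v)-2$, then the slot of $u$ hit
$v$ in a round in which $v$ stayed in the pool.
\item A regular vertex $v$ has at most one parent. If it has a parent $u$, then
$\sigma(u)\ne\sigma(v)$ and $L(v)=\{\sigma(u),\sigma(v)\}$.
\item Adjacent regular vertices have different colours, by (P1), (P2) and
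Definition~\ref{df:regular}(i).
\end{enumerate}

So recolouring a regular vertex from its list can disturb only its parent and its
later neighbours.

\begin{tcolorbox}
\begin{df}
For adjacent vertices $v$ and $w$, we call $v\to w$ a \emph{step} if $r(w)>r(v)$
or $w$ is a parent of $v$. A \emph{monotone path} is a sequence $v_1,\dots,v_m$
of $m\ge1$ distinct regular vertices in which every $v_i\to v_{i+1}$ is a step.
\end{df}
\end{tcolorbox}

\subsection{The closure procedure}

The procedure maintains sets $X\subseteq Y$, both initially equal to $X_0$. Each
vertex of $Y\setminus X$ has a \emph{link} to a neighbour that entered $Y$ before
it. A vertex loses its link when it enters $X$.

\begin{tcolorbox}[title={Closure Procedure}]
Apply the following rules for as long as possible, and return $X$.
\begin{enumerate}[label=(\Alph*)]
\item Suppose that $v\in Y$ has a neighbour $w\notin Y$, and that $v\in X$ or
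$v\to w$ is a step. Add $w$ to $Y$, with a link to $v$.
\item Suppose that $vw$ is an edge inside $Y$ that is not a link and does not lie
inside $X$. Follow the links from $v$ and from $w$ until they reach $X$. Add all
vertices on these two chains, including $v$ and $w$, to $X$.
\end{enumerate}
\end{tcolorbox}

When a vertex enters $X$, the target of its link is in $X$ as well. Hence an edge
needs to be inspected only when one of its ends enters $Y$ or $X$. The cost of
following links is charged to the vertices entering $X$. So the procedure takes
time $O(n+e(G))$.

\begin{tcolorbox}
\begin{lm}\label{lm:extend}
Let $X$ be the closure of $X_0$, and let $H$ be a spanning subgraph of $G$. Every
proper colouring of $H[X]$ extends to $H$, in time $O(n+e(G))$, using only colours
from $[k]$ outside $X$.
\end{lm}
\end{tcolorbox}
\begin{proof}
Give each $w\notin Y$ the colour $\sigma(w)$. Treat the vertices $v\in Y\setminus X$
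in the order in which they entered $Y$. Give $v$ a colour from $L(v)$ that differs
from the colour at the other end of its link. This is possible as $|L(v)|\ge2$.

Since rule (B) does not apply, every edge inside $Y$ is a link or lies inside $X$,
so it is properly coloured. Edges with no end in $Y$ are properly coloured by
(P3). Finally, let $vw$ be an edge with $v\in Y$ and $w\notin Y$. Since rule (A)
does not apply, $v\notin X$ and $v\to w$ is not a step. As $v$ is regular, it
follows that $r(w)<r(v)$ and that $w$ is not a parent of $v$. By (P1),
$\sigma(w)\notin L(v)$, so this edge is properly coloured too.
\end{proof}

A large closure leaves the following trace.

\begin{tcolorbox}
\begin{lm}\label{lm:witness}
Suppose that $|X\setminus X_0|\ge\ell\ge1$. Then, for some $t\ge0$ and
$2t+1\le J\le2t+3$, the graph $G$ contains
\begin{enumerate}[label=(\alph*)]
\item $J$ vertex-disjoint monotone paths with $\ell$ vertices in total, and
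\item $3t$ further edges, each of whose ends lies in $X_0$ or on these paths.
\end{enumerate}
\end{lm}
\end{tcolorbox}
\begin{proof}
Consider one application of rule (B). If $w$ is linked to a vertex $v$ that is
outside $X$, then $v$ was outside $X$ when the link was made, so $v\to w$ is a
step. Follow the chain from one end of the edge until it reaches $X$. Follow the
chain from the other end until it reaches $X$ or the first chain. Read backwards,
the new vertices of $X$ form $i\in\{1,2\}$ disjoint monotone paths.

The links of the first vertices of these paths, and the edge to which the rule
was applied, are $i+1\ge3i/2$ further edges. They lie inside the new $X$ but not
inside the old $X$. So different applications give different edges.

Stop at the first application after which $|X\setminus X_0|\ge\ell$. The earlier
applications give $J'$ paths and at least $3J'/2$ further edges. Put
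$t=\lfloor J'/2\rfloor$ and keep $3t$ of these edges. From the last application,
keep one or two subpaths that bring the number of path vertices to exactly $\ell$.
\end{proof}

\section{The exceptional set is small}\label{sec:small}

Now let $G$ be distributed as $G(n,\bp)$. Fix $\lambda$ with $\rho d/k<\lambda<1$,
and put $C_0=k+1+\max_{j,x}h_j(x)$. The letter $C$ denotes constants, at least
$1$, that depend only on $k$, $d$, $\lambda$ and the schedule. It is essential that
they do not depend on $\tau$ or $\eps$, since $\tau$ will be chosen much smaller
than $\eps$. We always assume that $n$ is large in terms of all constants.

\subsection{Independent trajectories}

A pair $uv$ with $r(u)<r(v)$ is examined exactly once, in round $r(u)+1$. A pair
with $r(u)=r(v)$ is never examined. Hence, given the past, all slots of the
current round hit all pool vertices independently with probability $\bp$, whether
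the slots are occupied or not.

We may therefore generate the process and the graph as follows. Take independent
Bernoulli$(\bp)$ variables $\xi(v,s)$, one for each vertex $v$ and each slot $s$ of
each round, and say that $s$ hits $v$ if $\xi(v,s)=1$. Then $r(v)$, $L(v)$ and
$\sigma(v)$ depend only on $\xi(v,\cdot)$ and the private random choices of $v$.
These trajectories are defined even if there is an overflow. They are independent
and identically distributed, and their law is invariant under permuting the
colours.

If there is no overflow, let $s(u)$ be the slot occupied by $u$. When
$r(u)<r(v)$, the pair $uv$ is an edge exactly when $\xi(v,s(u))=1$. When
$r(u)=r(v)$, it is an edge according to a further independent Bernoulli$(\bp)$
variable.

Let $y_r$ be the probability that a given vertex starts round $r$ in the pool with
a list of size two.

\begin{tcolorbox}
\begin{lm}\label{lm:single}
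If $\tau$ is small enough, then for every $r\in[T]$,
\[
2y_r\le k\lambda/d\qquad\text{and}\qquad \Prob(r(v)=r)\le k\lambda\tau/d .
\]
\end{lm}
\end{tcolorbox}
\begin{proof}
In each round the colours are hit at $v$ independently, each with probability
$1-(1-\bp)^b=\tau+O(\tau^2)$. Let $z_j^{(r)}$ be the probability that $v$ is in the
pool with a list of size $j$ after round $r$. For $r<T_1$,
\[
z_j^{(r+1)}=z_j^{(r)}+\tau\Big((j+1)z_{j+1}^{(r)}-\big(j+h_j(r\tau)\big)z_j^{(r)}\Big)+O(\tau^2).
\]
This is Euler's scheme for \eqref{eq:ode}. So $z_j^{(r)}=z_j(r\tau)+o(1)$ uniformly
in $r\le T_1$, where $o(1)$ refers to $\tau\to0$. The probability of leaving in
round $r+1\le T_1$ is
\[
\tau\Big(2z_2^{(r)}+\sum_jh_j(r\tau)z_j^{(r)}\Big)+O(\tau^2)\le(\rho+o(1))\tau ,
\]
by \eqref{eq:sched}. Also $2y_{r+1}=2z_2^{(r)}\le\rho+o(1)$.

Let $Z$ be the probability of being in the pool after round $T_1$. By
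\eqref{eq:sched}, $Z\le\rho/3+o(1)$. For $r>T_1$ we have $y_r\le Z$. The deadline is
independent of the first $T_1$ rounds, so $v$ leaves at its deadline in round $r$
with probability at most $Z\tau$. It leaves in round $r$ through loss of colours
with probability at most $Z(2\tau+O(\tau^2))$. The sum is at most
$(\rho+o(1))\tau$. Since $\rho<k\lambda/d$, the lemma follows.
\end{proof}

\begin{tcolorbox}
\begin{lm}\label{lm:irregular}
If $\tau$ is small enough, then with probability $1-e^{-\Omega(n)}$ there is no
overflow and $|X_0|\le C\tau n$.
\end{lm}
\end{tcolorbox}
\begin{proof}
The number of vertices that leave in a given round with a given colour is
binomial, with mean at most $\lambda\tau n/d$ by Lemma~\ref{lm:single}. As
$\lambda<1$, Chernoff's bound shows that an overflow has probability
$e^{-\Omega(n)}$.

If $v$ satisfies (ii) or (iii) of Definition~\ref{df:regular}, then in some round
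it is hit twice, or it is hit and its alarm rings. This has probability at most
$T(k^2\tau^2+kC_0\tau^2)\le C\tau$. These events are independent for different
vertices, so Chernoff's bound applies again.

If there is no overflow, at most $kbn/2$ pairs of vertices share a round. Given
the trajectories, the number of edges among these pairs is binomial with mean at
most $k\tau n/2$. So, with probability $1-e^{-\Omega(n)}$, at most $2k\tau n$
vertices satisfy (i).
\end{proof}

\subsection{The probability of a fixed family of paths}

The next lemma is the heart of the proof. A path has about $n$ possible
continuations, each present with probability $d/n$. The lemma says that
monotonicity more than cancels the resulting factor $d$ per vertex, even when
other edges are prescribed.

\begin{tcolorbox}
\begin{lm}\label{lm:fixed}
There are constants $\theta<1$ and $C$ such that the following holds for all small
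enough $\tau$. Let $F$ be a fixed graph on some of the $n$ vertices, formed by
$J\ge1$ vertex-disjoint directed paths with $\ell$ vertices in total and by $M$
further edges, whose ends may lie off the paths. Then
\[
\Prob\big(\text{no overflow, $F\subseteq G$, and all $J$ paths are monotone}\big)
\le C^{J+M}\,\bp^{\,e(F)}\,(\theta/d)^{\ell}.
\]
\end{lm}
\end{tcolorbox}
\begin{proof}
Call the ends of the further edges \emph{special}. There are at most $2M$ of them.
Consider an outcome in the event. If a vertex $v$ of $F$ has a parent among its
$F$-neighbours, let $v$ \emph{point} to the one with the smallest label. Otherwise
call $v$ a \emph{root}. The collection of pointers is the \emph{shape} of the
outcome. A pointer leads to the preceding round, so the shape and the rounds of
the roots determine the rounds of all vertices of $F$.

\medskip
\noindent{\bf Step 1: the shapes.}
Call a path edge $v_iv_{i+1}$ an \emph{ascent} if $v_i$ points to $v_{i+1}$, a
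\emph{descent} if $v_{i+1}$ points to $v_i$, and a \emph{jump} otherwise. Path
vertices are regular, so by (P2) every step to a parent is an ascent. Hence the
round increases along descents and jumps.

A descent is never followed by an ascent, since a vertex has only one pointer. So
the jumps cut the paths into \emph{blocks}, each made of ascents followed by
descents. Each block has one vertex, its \emph{top}, that does not point along a
path edge. A top that is not special is a root, and every other root is special.

A shape with $m$ blocks is determined by the first vertices of the blocks, their
tops, and the pointers on the further edges. So, for any $\eta>0$, the number of
such shapes is at most
\begin{equation}\label{eq:shapes}
3^M\binom{\ell}{m}^2\le3^M(1+\eta)^{2\ell}\eta^{-2m}.
\end{equation}

Call a path vertex \emph{clean} if it is not special, not a top, and not the first
vertex of its block. A clean vertex points to one of its path neighbours. Its
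other path neighbour, if there is one, either points to it or follows it across a
jump, and so has a later round. Thus \emph{a clean vertex has exactly one
$F$-neighbour with an earlier round, namely its parent}. At most $2m+2M$ vertices
of $F$ are not clean.

\medskip
\noindent{\bf Step 2: one shape, with given rounds and colours.}
Fix a shape, and prescribe a round $r_v$ and a colour $\sigma_v$ for each vertex
$v$ of $F$. Condition on the trajectories of all vertices outside $F$. If the
vertices of $F$ receive the prescribed values, then the occupants of all slots are
determined. If this gives an overflow, there is nothing to bound. Otherwise the
slots $s(u)$ of the vertices $u$ of $F$ are now fixed and distinct.

An edge $uv$ of $F$ with $r_u<r_v$ requires $\xi(v,s(u))=1$. An edge with
$r_u=r_v$ requires its own Bernoulli variable to be $1$. These $e(F)$ requirements
have probability $\bp^{\,e(F)}$. Given them, the trajectories of the vertices of
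$F$ are still independent. We bound the conditional probability that each $v$
behaves as prescribed.

$\bullet$ \emph{Let $v$ be a root.} No slot $s(u)$ of round $r_v$, with $u$ an
$F$-neighbour of $v$, has its colour in $L(v)$. So $v$ can leave in round $r_v$
only if another slot of that round hits it, or if its alarm rings. The first event
has probability at most $kb\bp\le k\tau$. The second requires that
$U_{v,r_v}\le\tau\max_{j,x}h_j(x)$ or that $r_v$ is the deadline of $v$. The total is at
most $C_0\tau$.

$\bullet$ \emph{Let $v$ be clean}, with parent $u$. By (P2), $\sigma_v\ne\sigma_u$,
and $v$ must start round $r_v$ in the pool with list $\{\sigma_u,\sigma_v\}$. The
only variable of $v$ on which we have conditioned belongs to round $r_v$. So this
has probability $y_{r_v}/\binom k2$. Given $\sigma_u$, there are $k-1$ choices for
$\sigma_v$, and
\[
(k-1)\,y_{r_v}\Big/\binom k2=2y_{r_v}/k\le\lambda/d
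\]
by Lemma~\ref{lm:single}.

$\bullet$ For every other vertex we use the bound $1$.

Now sum over the colours, choosing the colour of each vertex after that of the
vertex to which it points. A vertex that is not clean has $k$ choices. Since
$\lambda/d\le1$, a shape with $m$ blocks and $R$ roots, together with given rounds
for the roots, has probability at most
\begin{equation}\label{eq:oneshape}
\bp^{\,e(F)}(\lambda/d)^{\ell}\,(kd/\lambda)^{2m+2M}\,(C_0\tau)^{R}.
\end{equation}

\medskip
\noindent{\bf Step 3: the rounds of the roots.}
Each special root has at most $T$ possible rounds. Together with its factor
$C_0\tau$ in \eqref{eq:oneshape}, it contributes at most $C_0(x_1+2)$.

Let $m'$ be the number of other roots. These are the tops that are not special,
so $m'\le m\le m'+2M$. List the $\ell$ path vertices, one path after another. If
the $i$th vertex $v$ of the list lies on the $a$th path, put
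$g(v)=r_v+i+aT$. A step lowers the round by at most one, so $g$ is nondecreasing
along the whole list. Its values lie in $[N]$, where $N=(J+1)T+\ell$. Hence the
number of choices for the rounds of these $m'$ roots is at most
$\binom{N+m'-1}{m'}\le(N+\ell)^{m'}/m'!$. Moreover,
$C_0\tau(N+\ell)\le C(J+\tau\ell)$. So the probability of one shape is at most
\begin{equation}\label{eq:shapeprob}
\bp^{\,e(F)}(\lambda/d)^{\ell}\,C^{m+M}\,\frac{\big(C(J+\tau\ell)\big)^{m'}}{m'!}.
\end{equation}

\medskip
\noindent{\bf Step 4: the sum over shapes.}
Choose $\eta\in(0,1)$ so that $\theta:=\lambda(1+\eta)^2e^{\eta}<1$. Multiply
\eqref{eq:shapes} by \eqref{eq:shapeprob}. Sum over $m'\ge0$ and, for each $m'$,
over the at most $2M+1$ values of $m$. With $C$ as in \eqref{eq:shapeprob}, the
result is at most
\[
\bp^{\,e(F)}(\lambda/d)^{\ell}(1+\eta)^{2\ell}\,(2M+1)\,(3C)^M(C\eta^{-2})^{2M}
\exp\big(C^2\eta^{-2}(J+\tau\ell)\big).
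\]
If $\tau\le\eta^3/C^2$, then the part of the last factor that involves $\ell$ is at
most $e^{\eta\ell}$. As $\eta$ depends only on $\lambda$, the lemma follows.
\end{proof}

\subsection{The size of the closure}

We now sum over the configurations of Lemma~\ref{lm:witness}.

\begin{tcolorbox}
\begin{lm}\label{lm:small}
For every small enough $\eps>0$ there is $\tau>0$ such that, with probability
$1-e^{-\Omega(n)}$, there is no overflow and $|X|\le3\eps n$.
\end{lm}
\end{tcolorbox}
\begin{proof}
Put $\ell=\lceil\eps n\rceil$ and $\kappa=\ln(1/\theta)$. Choose
$\delta\in(0,\eps]$ so small that
$\binom{n}{\lfloor\delta n\rfloor}\le e^{\kappa\eps n/3}$ for large $n$. Then
choose $\tau$ so small that Lemmas~\ref{lm:single}--\ref{lm:fixed} hold and the
bound in Lemma~\ref{lm:irregular} is at most $\delta n$.

Suppose that there is no overflow, that $|X_0|\le\delta n$, and that
$|X|>3\eps n$. Then $|X\setminus X_0|\ge\ell$. So, for some set $S\supseteq X_0$ of
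size $\lfloor\delta n\rfloor$, there is a configuration as in
Lemma~\ref{lm:witness} whose further edges have their ends in $S$ or on the paths.

Fix $S$, $t$ and $J$. The number of families of $J$ disjoint directed paths with
$\ell$ vertices in total is at most
\[
\frac{n^{\ell}}{J!}\binom{\ell-1}{J-1}\le\frac{n^\ell\ell^J}{J!^2}.
\]
The paths and $S$ contain at most $2\ell$ vertices. So there are at most
$(2\ell^2)^{3t}/(3t)!$ choices for the further edges. The resulting graph has
$\ell-J+3t$ edges. By Lemma~\ref{lm:fixed}, the probability that one of these
configurations occurs, without overflow, is at most
\[
C^{J+3t}\,\theta^{\ell}\,\frac{(\ell n)^J}{J!^2}\,\frac{(2d\ell^2/n)^{3t}}{(3t)!}
\le n^{O(1)}\theta^\ell\,\frac{(C\ell^8/n)^t}{(2t)!^2\,(3t)!}
\le n^{O(1)}\theta^\ell\,\frac{(C\eps\ell^7)^t}{(7t)!}.
\]
The first inequality uses $2t\le J\le2t+3$. The second uses $\ell\le2\eps n$ and
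$(7t)!\le3^{7t}(2t)!^2(3t)!$. The constant $C$ increases from one expression to
the next.

The sum over $t$ and $J$ is at most
$n^{O(1)}\exp\big(-\kappa\ell+(C\eps)^{1/7}\ell\big)$. Neither $C$ nor $\kappa$
depends on $\eps$, $\delta$ or $\tau$, so we may assume that
$(C\eps)^{1/7}\le\kappa/3$. Summing over $S$ then gives
$n^{O(1)}e^{-\kappa\eps n/3}$. Together with Lemma~\ref{lm:irregular}, this proves
the lemma.
\end{proof}

\subsection{An efficient algorithm from a schedule}

It remains to add up the costs of the three steps.

\begin{proof}[Proof of Theorem~\ref{tm:generic}]
Step~3 returns an optimal colouring. In Step~2, let $K$ be the $3$-core of $H[X]$.
We colour $K$ from $[\chi(K)]$, and all other vertices from $[k]$. The colouring is
proper by Lemma~\ref{lm:extend}, and $\chi(K)\le\chi(H)$. This proves the first
assertion. For bounded $n$ the running time is bounded, so let $n$ be large.

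$\bullet$ The added edges can be generated in expected time $O(n)$, by sampling the
geometric gaps between successive selected pairs. The rest of Step~1, and all of
Step~2 except the colouring of $K$, take time $O(n+e(G))$. This has expectation
$O(n)$.

$\bullet$ Suppose that $K$ has $s$ vertices, where $1\le s\le3\eps n$. Then some
set of $s$ vertices spans at least $3s/2$ edges of $G$. For small enough $\eps$,
this has probability at most
\[
\Big(\frac{en}{s}\Big)^s\Big(\frac{eds}{3n}\Big)^{3s/2}
\le\big(C\sqrt{s/n}\big)^s\le8^{-s}.
\]
So the expected time spent on colouring $K$ is $O(\sum_s4^s8^{-s})=O(1)$.

$\bullet$ Fix such an $\eps$, and take $\tau$ from Lemma~\ref{lm:small}. Step~3 is
then reached with probability at most $e^{-cn}$ for some $c>0$. Since $e(H)$ is
binomial with mean at most $dn/2$, we have
$\Ex\,4^{\gamma e(H)}\le\exp\big((4^\gamma-1)dn/2\big)$. By
Lemma~\ref{lm:fallback} and the Cauchy--Schwarz inequality, the expected time
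spent in Step~3 is
\[
O\Big(e^{-cn/2}\,2^{\gamma n}\exp\big((4^\gamma-1)dn/4\big)\Big).
\]
This is $o(1)$ if $\gamma$ is small enough in terms of $c$ and $d$.
\end{proof}

\section{Regime 1: three colours}\label{sec:three}

With three colours, we colour voluntarily only those vertices whose lists have
size two. Their rate is chosen so that the pool shrinks at constant speed.

\begin{proof}[Proof of Theorem~\ref{tm:three}]
We may assume that $d\ge1$. Choose $D\in(d,d_3)$, and put $\rho=3/D<3/d$ and
$x_1=(D-1)/3$. For a small $\beta>0$, define
\[
z_3(x)=(1-\beta)e^{-3x},\qquad z_2(x)=1-\rho x-z_3(x).
\]
The function $z_2$ is concave. We have $z_2(0)=\beta>0$ and
$z_2(x_1)\ge1/D-e^{1-D}>0$, so $z_2$ is positive on $[0,x_1]$. The function
$1-\rho x-e^{-3x}$ is largest at $x=(\ln D)/3$. Hence, for small enough $\beta$,
\[
z_2(x)\le1-\frac{1+\ln D}{D}+\beta<\frac{3}{2D}=\frac\rho2 ,
\]
because $D-\ln D<5/2$.

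So $h_3=0$ and $h_2=\rho/z_2-2$ are continuous and nonnegative. They satisfy
\eqref{eq:ode}, since $z_3'=-3z_3$ and $z_2'=3z_3-\rho=3z_3-(2+h_2)z_2$. Both
conditions in \eqref{eq:sched} hold with equality, because $(2+h_2)z_2=\rho$ and
$z_2(x_1)+z_3(x_1)=1/D$. Thus $(3,d)$ has a schedule.

Given $H$, first test in linear time whether it is bipartite, and if so colour it
optimally. Otherwise $\chi(H)\ge3$, and the colouring given by
Theorem~\ref{tm:generic} is optimal.
\end{proof}

\section{Regime 2: many colours}\label{sec:many}

With many colours, it is enough to use a rate that ignores the size of the list.

\begin{proof}[Proof of Theorem~\ref{tm:many}]
Put $\mu=3\ln\ln k$, $x_1=\ln(k/\mu)$ and $a=x_1+1/3$. Let $z_k(0)=1$, and let
$h_j(x)=1/(a-x)$ for all $j$. The solution of \eqref{eq:ode} is
\[
z_j(x)=\Big(1-\frac xa\Big)\binom kj e^{-jx}(1-e^{-x})^{k-j}.
\]
Hence $\sum_jh_jz_j\le1/a$ on $[0,x_1]$, and $3\sum_jz_j(x_1)\le1/a$.

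For $x\le x_1$, write $u=ke^{-x}\ge\mu$. For large $k$, the function
$u^2e^{-u(1-2/k)}$ decreases on $[\mu,\infty)$. Therefore
\[
2z_2(x)\le u^2e^{-u(1-2/k)}\le\mu^2e^{-\mu(1-2/k)}
=O\Big(\frac{(\ln\ln k)^2}{(\ln k)^3}\Big)=o(a^{-2})
\]
as $k\to\infty$. So \eqref{eq:sched} holds with $\rho=1/a+o(a^{-2})$, and
\[
1/\rho=a-o(1)=\ln k-\ln\ln\ln k-\ln3+\tfrac13-o(1).
\]
Since $\ln3-1/3<1$, we have $\rho<k/d$ for $d=k(\ln k-\ln\ln\ln k-1)$ and all
large $k$. Thus $(k,d)$ has a schedule, and Theorem~\ref{tm:generic} applies.
\end{proof}

\section{Conclusion}

Sparse random graphs can be coloured optimally in expected linear time for
average degrees up to the Achlioptas--Molloy bound. For large $k$, they can be
$k$-coloured in expected linear time up to $(1-o(1))k\ln k$. Two questions seem
natural. The first is whether optimal colouring can be pushed from $3.847$ to the
value $4.03$ of~\cite{AMoo}. This would call for schedules that depend on degrees.
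The second is whether the subexponential fallback can be avoided. For that, one
would want an algorithm whose cost grows gradually as the input becomes less
typical.

\begin{thebibliography}{99}

\bibitem{AC} D. Achlioptas and A. Coja-Oghlan, ``Algorithmic barriers from phase
transitions'', {\em Proceedings of the 49th FOCS}, pp793--802, 2008.

\bibitem{AMol} D. Achlioptas and M. Molloy, ``The analysis of a list-coloring
algorithm on a random graph'', {\em Proceedings of the 38th FOCS}, pp204--212,
1997.

\bibitem{AMoo} D. Achlioptas and C. Moore, ``Almost all graphs with average degree
4 are 3-colorable'', {\em Journal of Computer and System Sciences}, {\bf 67},
pp441--471, 2003.

\bibitem{Ant} Anthropic, ``A $2^{o(n)}$ time algorithm for 3-SAT'', preprint, 2026.

\bibitem{Bot} J. B\"ottcher, ``Coloring sparse random $k$-colorable graphs in
polynomial expected time'', {\em Proceedings of the 30th MFCS}, pp156--167, 2005.

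\bibitem{CR} V. Chv\'atal and B. Reed, ``Mick gets some (the odds are on his
side)'', {\em Proceedings of the 33rd FOCS}, pp620--627, 1992.

\bibitem{Coj} A. Coja-Oghlan, ``The Lov\'asz number of random graphs'',
{\em Combinatorics, Probability and Computing}, {\bf 14}, pp439--465, 2005.

\bibitem{CT} A. Coja-Oghlan and A. Taraz, ``Exact and approximative algorithms for
coloring $G(n,p)$'', {\em Random Structures and Algorithms}, {\bf 24}, pp259--278,
2004.

\bibitem{DF} M. Dyer and A. Frieze, ``The solution of some random NP-hard problems
in polynomial expected time'', {\em Journal of Algorithms}, {\bf 10}, pp451--489,
1989.

\bibitem{Gas} S. Gaspers, ``A refutation of \#ETH via Ring CSPs, and its
algorithmic consequences'', arXiv:2612.34699, 2026.

\bibitem{GM} G. Grimmett and C. McDiarmid, ``On colouring random graphs'',
{\em Mathematical Proceedings of the Cambridge Philosophical Society}, {\bf 77},
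pp313--324, 1975.

\bibitem{Karp} R. Karp, ``The probabilistic analysis of combinatorial optimization
algorithms'', {\em Proceedings of the International Congress of Mathematicians
(Warsaw, 1983)}, 1984.

\bibitem{Kri} M. Krivelevich, ``Deciding $k$-colorability in expected polynomial
time'', {\em Information Processing Letters}, {\bf 81}, pp1--6, 2002.

\bibitem{KV} M. Krivelevich and V. Vu, ``Approximating the independence number and
the chromatic number in expected polynomial time'', {\em Journal of Combinatorial
Optimization}, {\bf 6}, pp143--155, 2002.

\bibitem{Law} E. Lawler, ``A note on the complexity of the chromatic number
problem'', {\em Information Processing Letters}, {\bf 5}, pp66--67, 1976.

\bibitem{Luc} T. \L uczak, ``A note on the sharp concentration of the chromatic
number of random graphs'', {\em Combinatorica}, {\bf 11}, pp295--297, 1991.

\bibitem{MPRST} C. Marcussen, E. Pyne, R. Rubinfeld, A. Shapira and S. Tauber,
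``Graph $k$-coloring in average sublinear time'', arXiv:2607.26592, 2026.

\bibitem{OAI} OpenAI, ``The exponential time hypothesis is false'', preprint,
October 2026.

\bibitem{PSW} B. Pittel, J. Spencer and N. Wormald, ``Sudden emergence of a giant
$k$-core in a random graph'', {\em Journal of Combinatorial Theory, Series B},
{\bf 67}, pp111--151, 1996.

\bibitem{SS} A. Scott and G. Sorkin, ``Solving sparse random instances of Max Cut
and Max 2-CSP in linear expected time'', {\em Combinatorics, Probability and
Computing}, {\bf 15}, pp281--315, 2006.

\end{thebibliography}
\end{document}
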